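# Nonlinear equations and exact pointwise criteria of solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u=K(u^q\,d\sigma)+\epsilon K\omega$, $q>1$, for kernels satisfying the weak domination principle. These include quasi-metric kernels and Green's functions of arbitrary domains. The pointwise criterion of Kalton and Verbitsky determines the extremal value of $\epsilon$ only up to a constant factor. We show that it is the first of a sequence of explicit inequalities which together are necessary and sufficient for solvability, with no loss of constant. The $n$-th inequality alone determines the extremal parameter with relative error at most $(2\pi^2p(p-1)+o(1))n^{-2}$, where $p=q/(q-1)$. This error is optimal, and for the Laplacian all the constants are best possible for every $n$. We also obtain two-sided estimates of the minimal solution for all $\epsilon$ below the extremal value, and criteria in terms of weighted norm inequalities and capacities which need no quasi-metric assumption.

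**Contents**

1. Introduction
2. Superlinear problems and scalar iterations
3. The domination principle and pointwise estimates
4. Criteria of solvability
5. Weighted norm inequalities and capacities
6. Quasi-metric kernels, Dirichlet problems and best constants

## 1. Introduction

The purpose of this paper is to determine exactly when the Dirichlet problem
$$-\Delta u=\sigma u^q+\epsilon\,\omega,\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega \tag{1.1}$$
has a solution. Here $q>1$, $\epsilon>0$, and $\sigma,\omega$ are positive measures on a domain $\Omega\subset\mathbf R^d$. As usual, (1.1) is understood as an integral equation with Green's kernel, and we treat general kernels from the start.

Let $X$ be a metric space and $K:X\times X\to(0,\infty]$ a Borel kernel, not necessarily symmetric. All sets and functions are Borel, and all measures are nonnegative and $\sigma$-finite. We fix a measure $\sigma\ne0$, to which "a.e." refers, and write
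$$K\mu(x)=\int K(x,y)\,d\mu(y),\qquad Tf=K(f\,d\sigma),\qquad p=\frac q{q-1},\qquad c_q=q^{-1}p^{1-q}.$$
Given $h:X\to(0,\infty]$ which is finite a.e., for instance $h=K\omega$, we look for solutions $u\ge 0$, finite a.e., of
$$u=Tu^q+\epsilon h. \tag{1.2}$$
The supremum of those $\epsilon$ for which a solution exists is the *extremal parameter* $\epsilon^*$.

We say that $K$ satisfies the (weak) *domination principle* for $h$, with constant $b\ge1$, if for every measure $\mu$ carried by a set $E$,
$$K\mu\le h<\infty\ \text{ on }E\quad\Longrightarrow\quad K\mu\le b\,h\ \text{ on }X. \tag{1.3}$$
If this holds for all $h=K\omega$, we speak of the domination principle *for potentials*. Green's functions of the Laplacian have this property with $b=1$. Quasi-metric kernels with constant $\kappa$ have it with $b=4\kappa^2$ (see Section 6).

Our point of departure is the following result.

**Theorem 1.1** ([11], [4], [10]). *Suppose that (1.3) holds, and let $\epsilon=1$.*

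1. *If (1.2) is solvable, then $Th^q\le \frac b{q-1}\,h$.*
2. *If $Th^q\le c_q h$ a.e., then (1.2) has a solution with $h\le u\le ph$.*

For quasi-metric kernels and $h=K\omega$, with an unspecified constant in (1), this is the pointwise part of the main theorem of Kalton and Verbitsky [11, Theorem 1.2]. They also showed that solvability for small $\epsilon$ is equivalent to a weighted norm inequality together with an "infinitesimal inequality". Brezis and Cabré [4] found the constant $1/(q-1)$ for the Laplacian. Grigor'yan and Verbitsky [10] proved (1) under the domination principle.

Theorem 1.1 locates $\epsilon^*$ only within the factor $p^pb^{p-1}$, and for $b=1$ neither of its constants can be improved. The duality theorem of Baras and Pierre [3] is exact, but it involves all test functions in a dual cone. The extremal parameter for nonlocal operators has recently been studied by compactness methods in [7].

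We close the gap in Theorem 1.1 by using the higher Picard iterates
$$u_0=h,\qquad u_{n+1}=Tu_n^q+h .$$
The proofs are comparisons with two model problems. The differential equation $Y'=Y^q$ turns out to be extremal for necessary conditions, and the algebraic equation $y=1+\lambda y^q$ for sufficient ones.

To state the main result, put $t_b=1+(t-1)/b$ for $t\ge1$, and define
$$\psi_0=1,\qquad \psi_{n+1}(\xi)=1+\int_1^\xi\Big(\frac{\psi_n(t_b)}{t_b}\Big)^q dt\quad(\xi\ge1),\qquad B_n=\psi_n(\infty). \tag{1.4}$$
Then $B_1=1+b/(q-1)$ and $B_n\le(bp)^n$. For $b=1$ and $q=2$ the first three values are $2$, $10/3$ and $323/63$. Next, for $\lambda>0$ let
$$y_0=1,\qquad y_{k+1}=1+\lambda y_k^q. \tag{1.5}$$
Let $\lambda_n$ be the unique $\lambda$ for which $y_n=B_n$, and put $\theta_n=(c_q/\lambda_n)^{p-1}$. These numbers depend only on $n$, $q$ and $b$.

**Theorem 1.2.** *Suppose that (1.3) holds.*

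1. *Equation (1.2) with $\epsilon=1$ is solvable if and only if, for every $n\ge1$,*
$$u_n\le B_n\,h\quad\text{on }X. \tag{1.6}$$
2. *If (1.6) holds a.e. for a single $n$, then (1.2) is solvable for $0<\epsilon\le\theta_n$, and*
$$\theta_n=1-\frac{2\pi^2p(p-1)+o(1)}{n^2}\qquad(n\to\infty). \tag{1.7}$$
3. *For $b=1$ and every $n$, the constants $B_n$ and $\theta_n$ are best possible, already for the Newtonian kernel. For every $b\ge 1$, no other choice of necessary constants in (1.6) gives a smaller error than (1.7) to leading order.*

The case $n=1$ is the criterion of Theorem 1.1. If $\epsilon_n$ is the supremum of those $\epsilon$ for which the data $\epsilon h$ satisfy (1.6), then
$$\theta_n\epsilon_n\le\epsilon^*\le\epsilon_n .$$
Thus $\epsilon^*$ can be found to any prescribed accuracy from one pointwise inequality, with $n$ independent of $\sigma$ and $h$. The constant $b$ does not appear in the leading term of (1.7). The hypothesis (1.3) cannot be weakened, because it is implied by the necessity of any one of the inequalities (1.6) (Proposition 3.6).

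Section 2 contains the sufficient conditions, which hold for arbitrary kernels. In Section 3 we prove the necessary conditions and the following estimate, in which $\alpha\in(0,q-1]$ is the root of
$$(1+\alpha)\,b^\alpha=q. \tag{1.8}$$

**Theorem 1.3.** *Suppose that (1.3) holds and $\epsilon^*>0$. Then $\epsilon^*<\infty$, and (1.2) is solvable precisely for $0<\epsilon\le\epsilon^*$. For every $\epsilon<\epsilon^*$ the minimal solution $v_\epsilon$ satisfies*
$$\epsilon h\le v_\epsilon\le\big[1-(\epsilon/\epsilon^*)^\alpha\big]^{-1/\alpha}\,\epsilon h. \tag{1.9}$$

In [11] and [10], upper bounds of this kind require the smallness condition in Theorem 1.1(2). For the Laplacian on a smooth bounded domain, the bound with an unspecified constant goes back to [4]. The constant in (1.9) is best possible for $b=1$, and the exponent $1/\alpha$ is asymptotically best possible as $b\to\infty$. At $\epsilon=\epsilon^*$ the quotient $v_\epsilon/h$ may be unbounded (see [6]). We do not determine the best exponent for fixed $b>1$, nor the best $B_n$ for $b>1$ and $n\ge2$.

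Two ideas in Section 3 are borrowed. The use of concave functions of $u/h$ comes from [4] and [5]. The application of the maximum principle on sublevel sets comes from [10].

In Section 4 we assemble the proofs of Theorems 1.2 and 1.3. We also extend them to arbitrary data, which sharpens [11, Theorem 1.3], and to a class of convex nonlinearities.

In Section 5 we turn to weighted norm inequalities. The geometric conditions of [11, Theorem 1.2] do not characterize solvability for general Green's functions (Example 6.2). A criterion valid for the whole class is obtained by using the functions $K(x,\cdot)$ as weights. Let $K^*\mu(y)=\int K(z,y)\,d\mu(z)$ and
$$\operatorname{Cap}_x(E)=\inf\Big\{\int\gamma^p\,K(x,\cdot)^{1-p}\,d\sigma:\ 0\le\gamma<\infty,\ \ K^*(\gamma\,d\sigma)\ge K(x,\cdot)\text{ on }E\Big\}.$$

**Theorem 1.4.** *Suppose that $K$ satisfies the domination principle for potentials. Let $\omega\neq0$, and let $h=K\omega$ be finite a.e. The following are equivalent.*

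1. *Equation (1.2) is solvable for some $\epsilon>0$.*
2. *There is $C$ such that, for all $x\in X$ and $\varphi\ge0$,*
$$\int \big(K(\varphi\,d\omega)\big)^q\,K(x,\cdot)\,d\sigma\le C\int\varphi^q\,K(x,\cdot)\,d\omega. \tag{1.10}$$
3. *There is $C$ such that $\int_EK(x,\cdot)\,d\omega\le C\operatorname{Cap}_x(E)$ for all sets $E$ and all $x$ with $h(x)<\infty$.*
4. *There is $C$ such that $Th^q\le Ch$.*

*If (1.2) is solvable with $\epsilon=1$, then (1.10) holds with $C=b/(q-1)$.*

The last assertion contains Theorem 1.1(1) for potentials, with the same constant, as the case $\varphi=1$. Statement (3) is a version, for any $\sigma$ and any domain, of the capacitary criteria of Adams and Pierre [1] and of [11, Theorem 1.5]. For Green's functions on manifolds, the implication from (4) to the inequality without the weight $K(x,\cdot)$ was proved in [9].

Section 6 contains the applications to quasi-metric kernels and to (1.1), and the examples which show that the constants are sharp.

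## 2. Superlinear problems and scalar iterations

No domination principle is assumed in this section. Let $f\ge0$ be finite a.e., and consider
$$u=Tg(u)+\epsilon f. \tag{2.1}$$
Here $g(u)$ stands for $g(x,u(x))$, where $g:X\times[0,\infty)\to[0,\infty)$ is Borel and

**(G)** for each $x$, the function $t\mapsto g(x,t)^{1/q}$ is convex and vanishes exactly at $t=0$.

The main case is $g(u)=u^q$. Other examples are $u^{q(x)}$ with $q(x)\ge q$, finite sums of such powers, and $e^u-1-u$ with $q=2$. By (G), $g$ is continuous and increasing in $t$, and
$$g(x,st)\le s^qg(x,t),\qquad 0\le s\le1. \tag{2.2}$$
We put $g(x,\infty)=\infty$.

A *supersolution* is a function $w\ge0$, finite a.e., with $w\ge Tg(w)+\epsilon f$ a.e. After setting $w=\infty$ on a null set, we may assume that this inequality holds everywhere. The Picard iterates starting from $\epsilon f$ then increase and stay below $w$, so they converge to a minimal solution $v_\epsilon\le w$. In particular, solvability for one $\epsilon$ implies solvability for all smaller ones.

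We write $u_0=f$ and $u_{k+1}=Tg(u_k)+f$.

**Theorem 2.1.** *Let $n\ge1$ and $\lambda>0$, and let $y_k$ be given by (1.5). Assume that $g(u)=u^q$, or else that (G) holds and $y_n-y_{n-1}\ge1$. If $u_n\le y_nf$ a.e., then (2.1) is solvable for $\epsilon=(c_q/\lambda)^{p-1}$.*

*Remark.* This $\epsilon$ is the extremal parameter of the equation $y=\lambda y^q+\epsilon$. So among all problems with a given bound on $u_n/f$, the scalar problem has the smallest extremal parameter. For $n=1$ and $g(u)=u^q$ this is [11, Proposition 2.7(3)].

*Proof.* Let $W=(q\lambda)^{1-p}$, so that $W^{q-1}=1/(q\lambda)$ and $\epsilon=W/p$. Define positive numbers $a_0,\dots,a_n$ by
$$a_{k+1}=\frac{a_k}{q\lambda y_k^{q-1}}=a_k\Big(\frac W{y_k}\Big)^{q-1},\qquad \sum_{k=0}^{n-1}a_ky_k=W. \tag{2.3}$$
Jensen's inequality, with weights $a_ky_k/W$ and values $Wz_k/y_k$, gives
$$\Big(\sum_{k=0}^{n-1}a_kz_k\Big)^q\le\sum_{k=0}^{n-1}a_{k+1}z_k^q,\qquad z_k\ge0. \tag{2.4}$$
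Put $S=\sum_{k=0}^{n-1}a_k$. Since
$$\sum_{k=0}^na_k(y_k-1)=\sum_{k=0}^{n-1}a_{k+1}\lambda y_k^q=\frac Wq,$$
and the left side equals $W-S+a_n(y_n-1)$, we have
$$S-a_n(y_n-1)=W/p=\epsilon. \tag{2.5}$$

Let $w=\sum_{k=0}^{n-1}a_ku_k$. This function is finite a.e., because $u_k\le u_n$. We claim that
$$g(w)\le\sum_{k=0}^{n-1}a_{k+1}\,g(u_k). \tag{2.6}$$
For $g(u)=u^q$ this is (2.4).

In the second case put $y_{-1}=0$. Then $y_{k+1}-y_k\le q\lambda y_k^{q-1}(y_k-y_{k-1})$ for $k\ge0$, and hence $a_0/a_n\ge y_n-y_{n-1}\ge1$. Taking $z_k=1$ in (2.4) gives $S^q\le S-a_0+a_n\le S$, so $S\le1$. By (G), $g(w)^{1/q}\le\sum_{k<n} a_kg(u_k)^{1/q}$, and (2.6) follows from (2.4).

Applying $T$ to (2.6), we obtain a.e.
$$Tg(w)\le\sum_{k=1}^na_k(u_k-f)=w-Sf+a_n(u_n-f). \tag{2.7}$$
By the hypothesis and (2.5), the right side is at most $w-\epsilon f$. So $w$ is a supersolution. ∎

**Corollary 2.2.** *Let $g(u)=u^q$, and suppose that $u_n\le f+B\,Tf^q<\infty$ a.e., where $B>0$. Choose $\lambda$ so that $y_n=1+n^3B$. Then (2.1) is solvable whenever $\epsilon^{q-1}\le c_q/\lambda-n^{-3}$.*

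*Proof.* We keep the notation of the preceding proof. By (2.5), $a_nB\le n^{-3}S$ and $S^{q-1}\ge c_q/\lambda$. Since $w\ge Sf$, we have $Tf^q\le S^{-q}Tw^q$. Hence (2.7) gives
$$w\ge\eta\,Tw^q+Sf,\qquad \eta=1-n^{-3}S^{1-q}.$$
If $\eta>0$, then $\eta^{p-1}w$ is a supersolution for $\epsilon=\eta^{p-1}S=(S^{q-1}-n^{-3})^{p-1}$. ∎

The next statement is what remains of Theorem 1.2(1) when nothing is assumed about the kernel. It should be compared with [11, Theorem 2.10(3)], which loses a constant factor.

**Corollary 2.3.** *Let $g(u)=u^q$. If $\limsup_k u_k^{1/q^k}\le1$ a.e., then (2.1) is solvable for every $\epsilon<1$. Conversely, this condition holds if (2.1) is solvable for $\epsilon=1$.*

*Proof.* The converse is clear, since $u_k\le v_1$. Let $\lambda>c_q$. Then $y_k\to\infty$ and $\lambda^{p-1}y_{k+1}\ge(\lambda^{p-1}y_k)^q$. So $\log y_k\ge cq^k$ for large $k$ and some $c>0$.

Define $a_k$ for all $k$ by the recursion in (2.3). Then $a_{k+1}y_{k+1}/(a_ky_k)\to1/q$, so we may normalize by $\sum_{k\ge0}a_ky_k=W$. The series $w=\sum_{k\ge0}a_ku_k$ converges a.e. The computations (2.4)–(2.7), now without the term containing $a_n$, show that $w$ is a supersolution for $\epsilon=(c_q/\lambda)^{p-1}$. ∎

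We also need the classical estimate for the time an orbit takes to pass a point of tangency (cf. [12]).

**Lemma 2.4.** *Let $\liminf M_n>p$ and $M_n\le C^n$. If $\lambda=c_q(1+\delta_n)$ is chosen so that $y_n=M_n$, then $\delta_n\sim2\pi^2p\,n^{-2}$. Consequently*
$$(c_q/\lambda)^{p-1}=1-\big(2\pi^2p(p-1)+o(1)\big)n^{-2}.$$

*Proof.* We have $y_{k+1}-y_k=F(y_k)$, where
$$F(y)=F_0(y)+\delta_nc_qy^q,\qquad F_0(y)=1+c_qy^q-y .$$
The function $F_0$ is strictly convex, with $F_0(p)=F_0'(p)=0$ and $F_0''(p)=(q-1)/p$. Also $c_qp^q=p-1$. If $\delta_n\le0$, then all $y_k\le p$. So $\delta_n>0$ for large $n$.

Fix a small $\eta>0$ and let $I=[p-\eta,p+\eta]$. Outside $I$ the steps $F(y_k)$ are bounded below by a positive constant depending on $\eta$. Moreover $y_{k+1}\ge y_k^{(1+q)/2}$ once $y_k$ exceeds a constant depending on $q$. Hence $y_k\notin I$ for only $O(\log n)$ indices $k\le n$. Every step is at least $c_q\delta_n$, so $\delta_n\to0$.

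For large $n$, we have $F\le\eta$ on $I$, and $|F'|=O(\eta)$ within distance $\eta$ of $I$. Therefore $\int_{y_k}^{y_{k+1}}dy/F=1+O(\eta)$ whenever $y_k\in I$. On $I$,
$$F(y)=(1+O(\eta))\Big[(p-1)\delta_n+\frac{q-1}{2p}(y-p)^2\Big].$$
It follows that
$$n=(1+O(\eta))\int_I\frac{dy}F+O(\log n)=(1+O(\eta)+o(1))\,\pi\sqrt{2p/\delta_n}+O(\log n).$$
Let $n\to\infty$ and then $\eta\to0$. ∎

## 3. The domination principle and pointwise estimates

Except in Proposition 3.6, we assume in this section that (1.3) and (G) hold, and we take $f=h$ in (2.1). The strict positivity of $K$ is used only in Proposition 3.5.

Our estimates are trivial where $h=\infty$, so we work on the set $\{h<\infty\}$. Let $u$ be a supersolution for $\epsilon=1$, and put $\xi=u/h\in[1,\infty]$.

**Lemma 3.1.** *Let $\phi:[1,\infty]\to[0,1]$ be continuous and nonincreasing, with $\phi(\infty)=0$. Then*
$$T\big(\phi(\xi)\,g(u)\big)\le h\int_1^\xi\phi(t_b)\,dt. \tag{3.1}$$

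*Proof.* For $r>1$ let $E_r=\{\xi\le r\}$. The potential $T(\chi_{E_r}g(u))$ is at most $u-h=(\xi-1)h$. In particular it is at most $(r-1)h$ on $E_r$. By (1.3),
$$T(\chi_{E_r}g(u))\le h\min\big(\xi-1,\ b(r-1)\big)=h\int_1^\xi\chi_{\{t_b<r\}}\,dt .$$
Integrate in $r$ against the measure $-d\phi$, and use $\phi(\xi)=\int\chi_{E_r}\,(-d\phi(r))$. ∎

**Corollary 3.2.** *For every $M\ge1$, we have $Tg(\min(u,Mh))\le(bpM-1)\,h$.*

*Proof.* Take $\phi(t)=\min(1,M/t)^q$. By (2.2), $g(\min(u,Mh))\le\phi(\xi)g(u)$ a.e. Also
$$\int_1^\infty\phi(t_b)\,dt=b\int_1^\infty\phi(t)\,dt=b(pM-1)\le bpM-1. \qquad ∎$$

**Theorem 3.3.** *For every $n$ we have $u_n\le h\,\psi_n(\xi)\le B_nh$. Moreover*
$$p\le B_1<B_2\le B_3\le\cdots,\qquad B_n\le(bp)^n .$$

*Proof.* We first check by induction that $\psi_n$ is bounded and that $\psi_n(t)/t$ is nonincreasing and at most $1$. This is clear for $n=0$. Assume it for $n$, and let $\phi_n(t)=(\psi_n(t)/t)^q$.

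By (1.4), $\psi_{n+1}(t)/t$ is the mean over $[0,t]$ of the function which equals $1$ on $[0,1]$ and $\phi_n(s_b)$ for $s>1$. That function is nonincreasing and at most $1$, so its mean is too. Since $\phi_n(t)\le\min(1,B_n/t)^q$, the integral computed in Corollary 3.2 gives $B_{n+1}\le bpB_n$. This completes the induction and shows that $B_n\le (bp)^n$.

Next, $\psi_1>\psi_0$ on $(1,\infty)$. So $\psi_n$ increases with $n$, and $B_2>B_1=1+b/(q-1)\ge p$.

Finally, $u_0=h\psi_0$. If $u_n\le h\psi_n(\xi)$, then $g(u_n)\le\phi_n(\xi)g(u)$ a.e. by (2.2). Lemma 3.1 then gives $u_{n+1}\le h\psi_{n+1}(\xi)$. ∎

*Remark.* Let $b=1$, and let $Y(z)=(1-(q-1)z)^{1-p}$ be the solution of $Y'=Y^q$, $Y(0)=1$. It blows up at $z=p-1$. The substitution $t=Y(z)$ in (1.4) shows that $Y_n=\psi_n\circ Y$ are the Picard iterates $Y_0=1$, $Y_{n+1}(z)=1+\int_0^zY_n^q$. Therefore
$$B_n=Y_n(p-1). \tag{3.2}$$

**Theorem 3.4.** *Let $\alpha$ be given by (1.8), and let $0<\epsilon<1$. Then*
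$$w=\big(u^{-\alpha}+(\epsilon^{-\alpha}-1)\,h^{-\alpha}\big)^{-1/\alpha}$$
*satisfies $w\ge Tg(w)+\epsilon h$. In particular,*
$$v_\epsilon\le\epsilon\,(1-\epsilon^\alpha)^{-1/\alpha}\,h. \tag{3.3}$$

*Proof.* Put $\beta=\epsilon^{-\alpha}-1$ and $m(t)=(1+\beta t^\alpha)^{-1/\alpha}$. Then $w=h\,\xi\, m(\xi)$ and $m(1)=\epsilon$.

Bernoulli's inequality gives $(1+y/b^\alpha)^{b^\alpha}\ge1+y$ for $y\ge0$. Since $t_b\ge t/b$ and $q=(1+\alpha)b^\alpha$, it follows that
$$m(t_b)^q\le\big(1+\beta t^\alpha/b^\alpha\big)^{-q/\alpha}\le(1+\beta t^\alpha)^{-(1+\alpha)/\alpha}=\big(t\,m(t)\big)'.$$
By (2.2), $g(w)\le m(\xi)^qg(u)$ a.e. So Lemma 3.1 with $\phi=m^q$ yields
$$Tg(w)\le h\int_1^\xi\big(t\,m(t)\big)'\,dt=w-\epsilon h.$$
Finally, $w\le\beta^{-1/\alpha}h$, which gives (3.3). ∎

**Proposition 3.5.** *Let $w_j$ be an increasing sequence of supersolutions for parameters $\epsilon_j\in(0,1]$. Then $w=\lim w_j$ is finite a.e.*

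*Proof.* Let $M\ge1$. Apply Corollary 3.2 with $\epsilon_jh$ and $M/\epsilon_j$ in place of $h$ and $M$, and let $j\to\infty$. This gives $Tg(\min(w,Mh))\le bpMh$.

For $E=\{w=\infty\}$, (2.2) then implies $M^q\,T(\chi_Eg(h))\le bpMh$. Letting $M\to\infty$, we find that $T(\chi_Eg(h))=0$ on $\{h<\infty\}$. Since $K>0$ and $g(h)>0$, we conclude that $\sigma(E)=0$. ∎

We end the section by showing that the domination principle is indispensable.

**Proposition 3.6.** *Let $K$ be any kernel and $h>0$. Suppose there is a constant $C$ such that $K(h^qd\sigma)\le Ch$ on $X$ for every $\sigma$ for which (1.2) is solvable with $\epsilon=1$. Then (1.3) holds with $b=\max(1,C/c_q)$.*

*Remark.* We have $Th^q\le u_n$ for $n\ge1$, and $\epsilon^qTh^q\le v_\epsilon$. So the hypothesis follows from any bound of the form (1.6) or (3.3) whose constant is independent of $\sigma$.

*Proof.* Let $\mu\ne0$ be carried by $E$, with $K\mu\le h<\infty$ on $E$. Put $d\sigma=c_qh^{-q}d\mu$. Then $Th^q=c_qK\mu\le c_qh$ a.e. By Theorem 2.1 with $n=1$, equation (1.2) is solvable for $\epsilon=1$. Hence $c_qK\mu\le Ch$ on $X$. ∎

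## 4. Criteria of solvability

*Proof of Theorem 1.2, (1) and (2).* The necessity of (1.6) is Theorem 3.3. The first assertion of (2) is Theorem 2.1 with $\lambda=\lambda_n$. Formula (1.7) follows from Lemma 2.4 with $M_n=B_n$, whose hypotheses hold by Theorem 3.3.

If (1.6) holds for all $n$, then (1.2) is solvable for every $\epsilon<1$, since $\theta_n\to1$. As $\epsilon\uparrow1$, the minimal solutions increase to a function which is finite a.e. by Proposition 3.5. By monotone convergence this function solves (1.2) with $\epsilon=1$. ∎

Statement (3) is proved in Section 6.

*Proof of Theorem 1.3.* If (2.1) with $f=h$ is solvable for some $\epsilon\ge1$, then Theorem 3.3 with $n=1$ and (2.2) give
$$\epsilon^qTg(h)\le Tg(\epsilon h)\le \frac b{q-1}\,\epsilon h .$$
Hence $\epsilon^*<\infty$. The principle (1.3) is unaffected by multiplying $h$ by a constant, so we may assume that $\epsilon^*=1$. Solvability at $\epsilon=1$ follows from Proposition 3.5 as above, and (1.9) follows from (3.3). ∎

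**Theorem 4.1.** *Suppose that (1.3) and (G) hold. Then Theorem 1.2(1) and Theorem 1.3 remain true for the equation $u=Tg(u)+\epsilon h$. For large $n$, the $n$-th inequality (1.6) implies solvability for $\epsilon\le\theta_n'$, where $\theta_n'$ depends only on $n,q,b$ and satisfies (1.7).*

*Proof.* Choose $\lambda$ so that $y_n=(bp)^n$, and put $\theta_n'=(c_q/\lambda)^{p-1}$. For large $n$ we have $\lambda>c_q$, so $y_{n-1}\le(y_n/c_q)^{1/q}\le y_n-1$. Since $B_n\le(bp)^n$, Theorem 2.1 and Lemma 2.4 give the last assertion. The remaining arguments above used only (G). ∎

We now allow arbitrary data, for which no domination principle is available.

**Theorem 4.2.** *Suppose that $K$ satisfies the domination principle for potentials. Let $f\ge0$ be nonzero on a set of positive measure, and let $f$ and $h=Tf^q$ be finite a.e. Put $\Lambda=2^{q-1}bp$, $u_0=f$, and $u_{n+1}=Tu_n^q+f$.*

1. *The equation $u=Tu^q+f$ is solvable if and only if $u_n\le f+\Lambda^nh$ a.e. for all $n\ge1$. For large $n$, the $n$-th inequality alone implies that $u=Tu^q+\epsilon f$ is solvable for $\epsilon\le\theta_n''$, where $\theta''_n$ depends only on $n,q,b$ and satisfies (1.7).*
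2. *If $u=Tu^q+f$ is solvable and $0<\epsilon<1$, then a.e.*
$$\epsilon f+\epsilon^qh\le v_\epsilon\le\epsilon f+C\epsilon^qh,\qquad C=(1-\sqrt\epsilon\,)^{1-q}\,(1-\epsilon^{q\alpha/2})^{-1/\alpha}.$$

*Proof.* (1) Let $u$ be a solution, and put $w=Tu^q$ and $w_n=Tu_{n-1}^q$. Then $w_1=h$, $w_n\le w$, and
$$w=T(f+w)^q\ge Tw^q+h .$$
If $w_n\le Mh$ with $M\ge1$, then Corollary 3.2 gives
$$w_{n+1}\le2^{q-1}\big(h+T\min(w,Mh)^q\big)\le\Lambda Mh.$$
This proves necessity. The assertion about a single $n$ follows from Corollary 2.2 and Lemma 2.4 with $M_n=1+n^3\Lambda^n$.

If all the inequalities hold, then $v_\epsilon$ exists for every $\epsilon<1$. The functions $Tv_\epsilon^q$ increase with $\epsilon$, and they are supersolutions for the data $\epsilon^qh$. By Proposition 3.5, $\lim_{\epsilon\uparrow1}v_\epsilon$ is finite a.e., so it is a solution for $\epsilon=1$.

(2) The lower bound is the first iterate. For the upper bound, put $r=\sqrt\epsilon$ and $t=\min(w/u,r)$, so that $0<t\le r$ a.e. Define
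$$d\tilde\sigma=t^{1-q}d\sigma,\qquad \tilde h=T\big((1-t)^{1-q}f^q\big)\le(1-r)^{1-q}h.$$
Since $t\le w/u$, we have $f\le(1-t)u$. Also $w/t\le u/r$. Therefore
$$t^{1-q}w^q+(1-t)^{1-q}f^q\le r^{1-q}u^{q-1}w+u^{q-1}f\le r^{1-q}u^q .$$
Apply $T$ and multiply by $r^q$. This shows that $rw$ is a supersolution of $z=K(z^qd\tilde\sigma)+r^q\tilde h$.

The function $\tilde h$ is a potential, so Theorem 3.4 applies, with parameter $(\epsilon/r)^q=\epsilon^{q/2}$. It provides a solution of $z=K(z^qd\tilde\sigma)+\epsilon^q\tilde h$ with $z\le C\epsilon^qh$. By convexity,
$$(\epsilon f+z)^q\le t^{1-q}z^q+(1-t)^{1-q}\epsilon^qf^q .$$
Hence $T(\epsilon f+z)^q\le z$, and so $v_\epsilon\le\epsilon f+z$. ∎

## 5. Weighted norm inequalities and capacities

In this section $K$ satisfies the domination principle for potentials, and $h=K\omega$.

**Proposition 5.1.** *If (1.2) is solvable with $\epsilon=1$, then for every $\varphi\ge0$,*
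$$T\big((K(\varphi\,d\omega))^q\big)\le\frac b{q-1}\,K(\varphi^q\,d\omega)\quad\text{on }X.$$

*Proof.* By monotone convergence we may assume that $\varphi$ is bounded. Let $u$ be a solution and $v=K(\varphi\,d\omega)$. For $t>0$ let $E_t=\{u<\infty,\ v>tu\}$. On $E_t$,
$$t\,T(\chi_{E_t}u^q)\le t(u-h)\le v-th\le K\big((\varphi-t)_+\,d\omega\big)<\infty .$$
By the domination principle, $t\,T(\chi_{E_t}u^q)\le bK((\varphi-t)_+\,d\omega)$ on $X$. Hence
$$Tv^q=\int_0^\infty qt^{q-1}\,T(\chi_{E_t}u^q)\,dt\le b\,K\Big(\int_0^\varphi qt^{q-2}(\varphi-t)\,dt\ d\omega\Big)=\frac b{q-1}K(\varphi^q\,d\omega). \qquad ∎$$

*Proof of Theorem 1.4.* The implication (1)⇒(2) and the last assertion follow from Proposition 5.1 applied to $\epsilon\omega$. The implication (4)⇒(1) is Theorem 2.1 with $n=1$.

For the other two implications, fix $x$ with $h(x)<\infty$. Put $s=K(x,\cdot)$ and $N(\gamma)=\int\gamma^ps^{1-p}d\sigma$. Note that $\int s\,d\omega=h(x)$.

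(2)⇒(3). Taking $\varphi=1$ shows that $s<\infty$ a.e. Let $\gamma$ be admissible for $\operatorname{Cap}_x(E)$, and let $m=\int_Es\,d\omega$. By Fubini's theorem, Hölder's inequality and (1.10),
$$m\le\int_EK^*(\gamma\,d\sigma)\,d\omega=\int\gamma\,K(\chi_E\,d\omega)\,d\sigma\le N(\gamma)^{1/p}(Cm)^{1/q}.$$
Since $m<\infty$, we get $m\le C^{p-1}N(\gamma)$.

(3)⇒(4). For $0\le\gamma<\infty$, the set $E_t=\{K^*(\gamma\,d\sigma)>ts\}$ has capacity at most $t^{-p}N(\gamma)$. Therefore
$$\int\gamma h\,d\sigma=\int_0^\infty\!\!\int_{E_t}s\,d\omega\,dt\le\int_0^\infty\min\big(h(x),\,Ct^{-p}N(\gamma)\big)\,dt=q\,\big(CN(\gamma)\big)^{1/p}h(x)^{1/q}.$$
The choice $\gamma=\chi_{\{s=\infty\}}$ shows that $s<\infty$ a.e. Now take $\gamma=s\,h^{q-1}\chi_F$, where $F$ has finite measure and $s,h$ are bounded on $F$. This gives $\int_Fh^qs\,d\sigma\le q^qC^{q-1}h(x)$. Exhausting $X$ up to a null set by such sets proves (4). ∎

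## 6. Quasi-metric kernels, Dirichlet problems and best constants

Following [11], a symmetric kernel $K$ is called *quasi-metric* with constant $\kappa\ge1$ if $\rho=1/K$ satisfies
$$\rho(y,z)\le\kappa\big(\rho(y,w)+\rho(w,z)\big).$$
The next lemma combines Ptolemy's inequality for modified kernels (see [8], [10]) with the classical duality argument based on equilibrium measures. We give a proof because no continuity of $K$ is assumed in [11].

**Lemma 6.1.** *A quasi-metric kernel satisfies the domination principle for potentials with $b=4\kappa^2$.*

*Proof.* Let $\omega\ne0$, and let $\mu$ be carried by $E$, with $K\mu\le K\omega<\infty$ on $E$. Fix $x\in X$ and $\tau>1$. For an integer $N\ge1$ put $K_N=\min(K,N)$, $s=K_N(x,\cdot)$, and
$$F=\{y\in E:\ K\mu(y)\le\tau K_N\omega(y),\ \ s(y)\ge1/N\}.$$
These sets increase to $E$ as $N\to\infty$. Assume that $F\neq\emptyset$.

The function $\rho_N=1/K_N$ satisfies $\rho_N(y,z)\le2\kappa\max(\rho_N(y,w),\rho_N(w,z))$. It follows that
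$$\rho_N(y,z)\rho_N(x,w)\le4\kappa^2\max\big(\rho_N(y,w)\rho_N(x,z),\ \rho_N(w,z)\rho_N(x,y)\big).$$
Indeed, by symmetry we may assume that $\rho_N(x,y)$ is the least of the four numbers on the right. Then $\rho_N(y,z)\le2\kappa\rho_N(x,z)$ and $\rho_N(x,w)\le2\kappa\rho_N(y,w)$.

Thus the kernel $H(y,z)=K_N(y,z)/(s(y)s(z))$ satisfies
$$4\kappa^2H(y,z)\ge\min\big(H(y,w),H(w,z)\big). \tag{6.1}$$
On $F\times F$ we also have $1/(2\kappa N)\le H\le N^3$.

Let $W>0$ be the infimum of the energies $\int H\nu\,d\nu$ of finitely supported probability measures on $F$. For small $t>0$, choose such a measure $\nu$ with energy $I\le W+t^2$ which minimizes the energy on some finite set. Then $H\nu=I$ on the support of $\nu$. Comparison with $(1-t)\nu+t\delta_y$ gives $H\nu(y)\ge W-t(1+N^3)$ for all $y\in F$. So if $t$ is small enough, after multiplying $\nu$ by a constant we have
$$H\nu\ge1\ \text{ on }F,\qquad H\nu\le\tau\ \text{ on }\operatorname{supp}\nu .$$

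Given $z\in X$, let $y_0$ maximize $H(z,\cdot)$ on $\operatorname{supp}\nu$. By (6.1), $H(z,y)\le4\kappa^2H(y_0,y)$ for $y\in\operatorname{supp}\nu$. Hence $H\nu\le4\kappa^2\tau$ on $X$.

The measure $\nu'=\nu/s$ therefore satisfies $K_N\nu'\ge s$ on $F$ and $K_N\nu'\le4\kappa^2\tau s$ on $X$. By symmetry of the kernel,
$$\int_Fs\,d\mu\le\int K_N\mu\,d\nu'\le\tau\int K_N\omega\,d\nu'=\tau\int K_N\nu'\,d\omega\le4\kappa^2\tau^2\,K\omega(x).$$
Let $N\to\infty$ and then $\tau\to1$. ∎

The domination principle for potentials is unchanged when $K(x,y)$ is multiplied by $s_1(x)s_2(y)$, with $s_1,s_2$ positive and finite. Passing to a comparable kernel changes only $b$. Our results therefore cover all the kernels to which [11] applies its main theorem, including Riesz kernels of every order and the Green's functions of [11, Section 7].

**Example 6.2.** Let $K(x,y)=e^{-|x-y|}$ on $\mathbf R$, a multiple of Green's function of $1-d^2/dx^2$. It equals $e^{-x}e^{-y}\min(e^{2x},e^{2y})$, and the last factor is quasi-metric. So $K$ satisfies the domination principle for potentials.

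Let $1<q<2$, $\omega=\delta_0$, and $d\sigma=e^{(q-1)|y|}dy$. Then $h=e^{-|x|}$, and $\int h^qd\sigma<\infty$. By Hölder's inequality, the weighted norm inequality $\int(T\gamma)^pd\omega\le C\int\gamma^pd\sigma$ of [11] holds. Also
$$h^{q-1}\,T1\le\int e^{-(2-q)|z|}\,dz<\infty ,$$
which implies the infinitesimal inequality [11, (1.9)]. However, $Th^q=(1+|x|)\,h$, so (1.2) has no solution for any $\epsilon>0$.

We now return to the Dirichlet problem.

**Theorem 6.3.** *Let $\Omega\subset\mathbf R^d$ be any domain with a Green's function $G$. Let $h$ be a positive superharmonic function which is finite $\sigma$-a.e. Then Theorems 1.2 and 1.3 hold for $K=G$ with $b=1$, and Theorem 1.4 holds if $h=G\omega$.*

*Remark.* The choice $h=G\omega$ gives (1.1). Adding a nonnegative harmonic function to $h$ accounts for inhomogeneous boundary data.

*Proof.* We use the Maria–Frostman domination principle [2, Chapter 5]: if $\mu$ has compact support, and $G\mu$ is bounded and at most $h$ on that support, then $G\mu\le h$ in $\Omega$. To obtain (1.3), apply this to the restrictions of $\mu$ to compact subsets of $E$ of finite measure on which $h$ is bounded. Then use inner regularity and monotone convergence. ∎

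It remains to prove that the constants are sharp.

*Proof of Theorem 1.2(3), and sharpness of (3.3) for $b=1$.* Let $K(x,y)=|x-y|^{2-d}$ on $\mathbf R^d$, $d\ge3$. Let $m_t$ be the uniform probability measure on the sphere $|x|^{2-d}=t$, so that $Km_t(x)=\min(|x|^{2-d},t)$. Take $\omega=m_1$. Then $h=1$ on the closed unit ball.

*The constant $\theta_n$.* Let $\sigma=\lambda_nm_1$. All iterates are constant multiples of $h$, and $u_n=y_nh=B_nh$. Equation (1.2) is solvable exactly when $y=\lambda_ny^q+\epsilon$ has a positive root, that is, for $\epsilon\le\theta_n$.

*The constant $B_n$.* Fix $0<\tau<p-1$ and $\eta>0$, and put
$$\sigma=\int_0^\tau e^{-z/\eta}\,m_{e^{z/\eta}}\,dz .$$
This measure is supported in the closed unit ball. On its support we use the coordinate $z\in[0,\tau]$ defined by $|x|^{2-d}=e^{z/\eta}$. For radial $\varphi\ge0$,
$$T\varphi(z)=\int_0^\tau\min\big(1,e^{(z-z')/\eta}\big)\,\varphi(z')\,dz',$$
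and therefore
$$\int_0^z\varphi\le T\varphi(z)\le\int_0^z\varphi+\eta\sup\varphi. \tag{6.2}$$

Choose $\delta>0$ so that the solution $Z$ of $Z'=Z^q$, $Z(0)=1+\delta$, is bounded on $[0,\tau]$. Then choose $\eta\le\delta Z(\tau)^{-q}$. By the upper bound in (6.2), $Z\ge TZ^q+1$ a.e. So (1.2) is solvable with $\epsilon=1$. By the lower bound in (6.2),
$$u_n\ge Y_n(z),\qquad v_\epsilon\ge\big(\epsilon^{1-q}-(q-1)z\big)^{1-p}\quad(0<\epsilon<1).$$
Let $z=\tau\to p-1$. The right sides tend to $B_n$, by (3.2), and to $\epsilon(1-\epsilon^{q-1})^{1-p}$, which is the constant in (3.3) for $b=1$.

*The case $b>1$.* The Newtonian kernel satisfies (1.3) with every $b\ge1$. So any necessary constant in (1.6) is at least $Y_n(p-1)$. The first example passes every such test, and its extremal parameter satisfies (1.7). ∎

*Remark.* Some uniform superlinearity, such as (2.2), is needed in Theorem 4.1. Let $g=g(t)$ be continuous, positive and increasing on $(0,\infty)$. Repeat the second example with $h$ replaced by $th$ and with $Z'=g(Z)$. It shows that a necessary condition $Tg(h)\le Ch$ forces
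$$g(t)\int_t^\infty \frac{ds}{g(s)}\le Ct\qquad\text{for all } t>0 .$$
This fails, for instance, for $g(t)=t\log^2(1+t)$.

Our last example shows that the exponent in (3.3) must depend on $b$. The kernel vanishes above the diagonal, which is allowed in Theorem 3.4.

**Example 6.4.** Let $X=\{0,1,2,\dots\}$ and $h=1$. Let $K(i,j)$ equal $b$ for $j<i$, $1$ for $j=i$, and $0$ for $j>i$. If $K\mu\le1$ on a set carrying $\mu$, then $\mu(X)\le1$. So (1.3) holds.

Fix $0<\tau<1/q$, and put
$$L=1+\frac{b\tau}{1-\tau},\qquad u(i)=\frac{L^i}{1-\tau},\qquad \sigma(\{i\})=\tau\,u(i)^{1-q}.$$
Then $u$ solves (1.2) with $\epsilon=1$.

For $\epsilon<1$ let $d_i=1-v_\epsilon(i)/u(i)\in[0,1]$. Subtract the equations for $u$ and $v_\epsilon$, and use $1-(1-d)^q\le qd$. This gives
$$d_i\le q\tau d_i+q(1-\tau)\max(1-\epsilon,\,d_0,\dots,d_{i-1}).$$
Hence $d_i\le Q^{i+1}(1-\epsilon)$, where $Q=q(1-\tau)/(1-q\tau)$. Taking the largest $i$ for which this bound is at most $1/2$, we find that, for $\epsilon$ near $1$,
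$$\sup v_\epsilon\ge c\,(1-\epsilon)^{-\log L/\log Q}.$$
With $\tau=1/\log b$ and $b\to\infty$, both $\log L/\log Q$ and $1/\alpha$ are asymptotic to $\log b/\log q$.
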